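\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\QI}{\operatorname{QI}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\QH}{\mathcal{QH}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title{Boundary rigidity with and without a pole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Boundary rigidity, Gromov hyperbolic spaces, uniform perfectness,
quasi-isometry groups, rigid trees.}

\begin{abstract}
Liang and Zhou characterized boundary rigidity by uniform perfectness of the boundary,
for proper geodesic Gromov hyperbolic spaces with a pole. We compute the whole group of
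quasi-isometries acting trivially on the boundary, for every quasi-geodesic hyperbolic
space with a pole, proper or not. This extends their theorem to all such spaces. We then
show that without a pole the group is unrelated to the boundary: every group occurs
together with every nonempty boundary, and there is a one-ended tree of maximal degree
three with trivial quasi-isometry group. Finally, we show that two stronger forms of
boundary rigidity hold for an unbounded quasi-geodesic hyperbolic space exactly when it
has a pole and a uniformly perfect boundary.
\end{abstract}

\maketitle

\section{Introduction and main results}

A self quasi-isometry $f$ of a geodesic Gromov hyperbolic space $X$ induces a
homeomorphism $\partial f$ of the boundary $\partial X$. How much of $f$ is lost in
passing to $\partial f$? We determine the loss exactly when $X$ has a pole, and we show
that otherwise it can be arbitrary.

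Call a metric space \emph{quasi-geodesic} if it is quasi-isometric to a geodesic space,
or equivalently if any two of its points are joined by a quasi-geodesic with uniform
constants. Let $\QH$ be the class of quasi-geodesic spaces that are hyperbolic in the
sense of Gromov's four point condition. These spaces need not be proper or complete. We
write $\bar X=X\cup\partial X$, and $\QI(X)$ for the group of self quasi-isometries of
$X$ modulo finite distance.

\begin{defn}[Boundary rigid \cite{LZ}]
For $X\in\QH$, let $\QI_\partial(X)$ be the kernel of
$\partial:\QI(X)\to{\rm Homeo}(\partial X)$. The space $X$ is \emph{boundary rigid} if
this kernel is trivial, that is, if $\partial f=\id$ forces the \emph{displacement}
$\sup_x d(x,f(x))$ to be finite.
\end{defn}

Fix a base point $o\in X$. Let $(x|y)$ be the Gromov product of $x,y\in\bar X$ at $o$,
and let $|x|=(x|x)$. Thus $|x|=d(o,x)$ on $X$ and $|x|=\infty$ on $\partial X$. We say
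that $X$ has a \emph{pole} if there is $L$ such that for each $x\in X$ some
$\xi\in\partial X$ satisfies $(x|\xi)\ge|x|-L$. Such spaces are called visual in
\cite{BuSc}. For a proper geodesic space the condition says that all points are uniformly
close to geodesic rays from $o$, and it agrees with the one in \cite{LZ}.

Liang and Zhou \cite{LZ} proved that, for proper geodesic hyperbolic spaces with a pole,
boundary rigidity is equivalent to uniform perfectness of $\partial X$. Our first theorem
computes the kernel itself, in the following terms.

\begin{defn}\label{d-island}
For nonempty sets $A\subset Z\subset\bar X$, put
\[
a(A)=\sup\{(z|w): z\in A,\ w\in Z\setminus A\},\qquad
b(A)=\inf\{(z|w): z,w\in A\},
\]
with $a(Z)=0$. We call $A$ an \emph{island} of $Z$ if $a(A)<b(A)$, and then we set
$I_A=[a(A),b(A)]\cap\mathbb R$. Consider the group of all families $(h_A)$, indexed by
the islands, of increasing bilipschitz homeomorphisms $h_A:I_A\to I_A$ with a common
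bilipschitz constant. Let $\B(Z)$ be its quotient by the normal subgroup of families
with $\sup_{A,t}|h_A(t)-t|<\infty$.
\end{defn}

If $A\subsetneq Z=\partial X$ and we use a visual metric with parameter $\varepsilon$,
then the length of $I_A$ is
$\varepsilon^{-1}\log\big(\dist(A,Z\setminus A)/\diam A\big)$ up to a bounded error.

\begin{thm}\label{thm-1}
Suppose that $X\in\QH$ has a pole. Then
\[
\QI_\partial(X)\cong\B(\partial X).
\]
In particular $\QI_\partial(X)$ is torsion-free, and the following are equivalent:
\begin{enumerate}
\item $X$ is boundary rigid.
\item $\partial X$ is uniformly perfect.
\item The group of increasing bilipschitz homeomorphisms of $[0,1]$ does not embed in
$\QI_\partial(X)$.
\end{enumerate}
\end{thm}

\begin{rem}
The introduction of \cite{LZ} predicts that (1) and (2) remain equivalent for
quasi-geodesic spaces. Theorem \ref{thm-1} confirms this and also removes properness.
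\end{rem}

The hypothesis that remains is the pole. It is noted in \cite{LZ} that attaching longer
and longer segments to a space destroys rigidity. This suggests that an unbounded
hyperbolic space should be boundary rigid exactly when it has a pole and a uniformly
perfect boundary. For hyperbolic graphs of bounded degree, the analogous statement about
positivity of the Cheeger constant is a theorem of Mart\'inez-P\'erez and Rodr\'iguez
\cite{MR}. For boundary rigidity it is false, even when the pole condition fails
arbitrarily slowly.

\begin{thm}\label{thm-2}
\begin{enumerate}
\item By attaching bounded trees, every geodesic Gromov hyperbolic space $X$ can be
enlarged to a geodesic Gromov hyperbolic space $\widehat X$ with
$\partial\widehat X=\partial X$ and $\QI(\widehat X)=1$. If $X$ is proper, or is a graph
of bounded degree, then so is $\widehat X$.
\item Let $\theta:[0,\infty)\to[0,\infty)$ be nondecreasing and unbounded. There is a
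one-ended simplicial tree $T$ of maximal degree three with $\QI(T)=1$, in which each
point $x$ is within $\theta(|x|)$ of the ray from $o$.
\end{enumerate}
\end{thm}

Applying (1) to a hyperbolic filling \cite[Chapter 6]{BuSc}, we see that every compact
metric space is the boundary of a proper boundary rigid space. The tree in (2) is
amenable, so the equivalence of rigidity and nonamenability in \cite{LZ} also needs the
pole. More generally, the kernel and the boundary can be prescribed independently.

\begin{thm}\label{thm-3}
Let $X$ be a geodesic Gromov hyperbolic space with $\partial X\ne\emptyset$, and let $G$
be any group. Then $X$ embeds isometrically in a geodesic Gromov hyperbolic space $X'$
with
\[
\partial X'=\partial X\qquad\text{and}\qquad \QI(X')=\QI_\partial(X')\cong G.
\]
If $X$ is proper and $G$ is countable, then $X'$ can be taken proper.
\end{thm}

So no condition on $\partial X$ characterizes boundary rigidity in general. The proof
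also shows that a general criterion of any kind would have to decide whether $\QI(Y)=1$
for an arbitrary connected graph $Y$, and we do not give one. The expected
characterization does hold, with no assumption about a pole, once rigidity is
strengthened in either of two ways.

\begin{thm}\label{thm-4}
For an unbounded space $X\in\QH$ the following are equivalent:
\begin{enumerate}
\item $X$ has a pole and $\partial X$ is uniformly perfect.
\item Any two quasi-isometric embeddings of $X$ in a space $Y\in\QH$ that agree on
$\partial X$ are at finite distance.
\item Every quasi-geodesic subspace $W\subset X$ with $\partial W=\partial X$ is
boundary rigid.
\end{enumerate}
\end{thm}

We now describe the closest earlier work. Shchur \cite{Sh} proved that geodesically rich
hyperbolic spaces are boundary rigid, and asked whether each hyperbolic space lies in a
rich one with the same boundary. The answer is negative \cite{LZ}. By Theorem
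\ref{thm-2} it becomes positive when richness is replaced by boundary rigidity.
Displacement bounds for proper spaces with a pole and a uniformly perfect boundary are
given in \cite{ZPL}. Han and Liu \cite{HL} extended the link between uniform perfectness
and richness to Morse boundaries of proper spaces, where they obtain rigidity as a
consequence; see \cite{Ba} for sublinearly Morse boundaries. Heim, MacManus and Mineh
\cite{HMM} used symmetric spaces to realize every countable group $G$ as the
quasi-isometry group of a proper geodesic space, which can be taken hyperbolic when $G$
is hyperbolic. Theorem \ref{thm-3} gives a hyperbolic space for every $G$, and its proof
does not use their result.

Several of our tools are borrowed. The description of $X$ as a cone over its boundary
follows Bonk and Schramm \cite{BS}. The use of centroids, and the idea of stretching long
segments from which no boundary point branches off, appear in \cite{LZ}. For the real
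line, the description of quasi-isometries by bilipschitz homeomorphisms is in \cite{Sa}.
Attaching asymmetric tags in order to prescribe a symmetry group goes back to Frucht and
is also used in \cite{HMM}. Our tags are trees that remain asymmetric at every large
scale.

Section 2 collects the hyperbolic geometry that we need. Theorems \ref{thm-1},
\ref{thm-2}, \ref{thm-3} and \ref{thm-4} are proved in Sections 3, 4, 5 and 6,
respectively.

\section{Preliminaries and auxiliary results}

For $K\ge1$, a map $f$ is a \emph{$K$-quasi-isometric embedding} if
\[
d(x,y)/K-K\le d(fx,fy)\le Kd(x,y)+K .
\]
A set is \emph{$R$-roughly full} if every point is within $R$ of it. A
$K$-quasi-isometric embedding with $K$-roughly full image is a \emph{$K$-quasi-isometry}.
A space is quasi-geodesic if and only if, for some $c$, any two points $x,y$ are joined
by a chain of at most $c\,d(x,y)+c$ steps of length at most $c$.

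We write $s\lesssim t$ if $s\le t+c$, where $c$ may depend on the spaces and maps under
discussion but not on the variable points or parameters. We write $s\approx t$ if
$s\lesssim t\lesssim s$. For points, $x\approx y$ means $d(x,y)\lesssim0$.

The following facts can be found in \cite[Chapter 2]{BuSc}. The Gromov product
$(x|y)_p=\frac12(d(x,p)+d(y,p)-d(x,y))$ of a hyperbolic space is extended to $\bar X$ by
taking the infimum of its lower limits along representing sequences. For a suitable
$\delta$, any representing sequences compute it up to an error $\delta$, and
\begin{equation}\label{e-hyp}
(x|z)_p\ge\min\{(x|y)_p,(y|z)_p\}-\delta\qquad(x,y,z\in\bar X,\ p\in X).
\end{equation}
Conversely, a metric space is hyperbolic if \eqref{e-hyp} holds for one $p$ and all
$x,y,z\in X$. The product is $1$-Lipschitz in each variable that lies in $X$, and
$(x|y)\le\min\{|x|,|y|\}$. Expanding the definition gives
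\begin{equation}\label{e-base}
(x|y)_p\approx|p|+(x|y)-(x|p)-(y|p).
\end{equation}
A \emph{visual metric} on $\partial X$ is a metric comparable to
$e^{-\varepsilon(\xi|\eta)}$; one exists for each small $\varepsilon>0$. The boundary is
\emph{uniformly perfect} if there are $S>1$ and $r_0>0$ such that, for all
$\xi\in\partial X$ and $0<r\le r_0$, some point has visual distance in $(r/S,r]$ from
$\xi$.

We use three further standard results. Every hyperbolic space embeds isometrically in a
geodesic hyperbolic space \cite[Theorem 4.1]{BS}. In a geodesic hyperbolic space, a
quasi-geodesic segment is at uniformly bounded Hausdorff distance from a geodesic with
the same endpoints \cite[III.H.1.7]{BH}. A geodesic space that embeds
quasi-isometrically in a geodesic hyperbolic space is hyperbolic \cite[III.H.1.9]{BH}.

\begin{lemma}\label{l-qi}
A quasi-isometric embedding $f:X\to Y$ between spaces in $\QH$ extends to the boundaries,
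and there is $c\ge1$ such that
\[
(x|y)_p/c-c\le(fx|fy)_{fp}\le c\,(x|y)_p+c\qquad(x,y\in\bar X,\ p\in X).
\]
For geodesic spaces, $c$ depends only on $\delta$ and the constants of $f$.
\end{lemma}

\begin{proof}
For geodesic spaces and $x,y\in X$ this is \cite[Proposition 5.5]{BS}. In general, embed
$X$ and $Y$ in geodesic hyperbolic spaces, and take a quasi-isometry $\varphi:W\to X$
with $W$ geodesic. Then $W$ is hyperbolic, so the geodesic case applies to $\varphi$ and
to $f\varphi$. As $\varphi(W)$ is roughly full in $X$, the inequalities follow for
$x,y\in X$. They define the boundary map and pass to limits.
\end{proof}

For nonempty $Z\subset\bar X$, let
$C(Z)=\{(z,t)\in Z\times[0,\infty): t\le|z|\}$, and put
\[
\rho\big((z,s),(w,t)\big)=s+t-2\min\{s,t,(z|w)\}.
\]

\begin{lemma}\label{l-cone}
For $X\in\QH$ there is a map $P:C(\bar X)\to X$ such that
\begin{gather*}
|P(z,t)|\approx t,\qquad (P(z,t)|w)\approx\min\{t,(z|w)\}\quad(w\in\bar X),\\
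d\big(P(z,s),P(w,t)\big)\approx\rho\big((z,s),(w,t)\big).
\end{gather*}
\end{lemma}

\begin{proof}
Embed $X$ in a geodesic hyperbolic space. Given $(z,t)$, choose $x\in X$ with
$(x|z)\ge t$. By stability of quasi-geodesics, a geodesic $[o,x]$ stays uniformly close
to $X$. Let $p=P(z,t)\in X$ be uniformly close to its point at distance $t$ from $o$.
Then $|p|\approx t\approx(p|x)$, and so $(p|z)\approx t$ by \eqref{e-hyp}. Hence
$(p|w)\gtrsim\min\{t,(z|w)\}$. Conversely $(p|w)\lesssim t$, and therefore
$(z|w)\gtrsim\min\{(z|p),(p|w)\}\gtrsim(p|w)$. This proves the second estimate. Applying
it twice gives the third.
\end{proof}

We fix $P$ and put $X_Z=P(C(Z))$. This subspace is quasi-geodesic: with
$u=\min\{s,t,(z|w)\}$, one goes in bounded steps from $P(z,s)$ down to
$P(z,u)\approx P(w,u)$ and then up to $P(w,t)$. For $\xi\in\partial X$, the points
$P(\xi,t)$ converge to $\xi$ as $t\to\infty$. Lemma \ref{l-cone} and \eqref{e-base} also
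give, for $x\in X$,
\begin{equation}\label{e-pole}
\begin{gathered}
d(x,P(z,t))\gtrsim|x|-(x|z),\\
d(x,P(\xi,|x|))\approx2\big(|x|-(x|\xi)\big)\approx2(o|\xi)_x .
\end{gathered}
\end{equation}
In particular, $X_{\partial X}$ is roughly full when $X$ has a pole.

A point $p\in X$ is an \emph{$R$-centroid} of $x,y,z\in\bar X$ if $(x|y)_p$, $(y|z)_p$
and $(x|z)_p$ are all at most $R$.

\begin{lemma}\label{l-cent}
Two $R$-centroids $p,q$ of the same triple satisfy $d(p,q)\le2R+4\delta$.
\end{lemma}

\begin{proof}
Each point $x$ of the triple satisfies $(x|q)_p+(x|p)_q\ge d(p,q)-2\delta$. After
possibly exchanging $p$ and $q$, two of them, say $x$ and $y$, have
$(x|q)_p,(y|q)_p\ge d(p,q)/2-\delta$. Then $R\ge(x|y)_p\ge d(p,q)/2-2\delta$.
\end{proof}

For $\xi\in\partial X$, let
$S_\xi=\{0\}\cup\{(\xi|\eta):\eta\in\partial X,\ \eta\ne\xi\}$.

\begin{lemma}\label{l-agree}
Let $f,g:X\to Y$ be quasi-isometric embeddings between spaces in $\QH$ that agree on
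$\partial X$. Then $f(P(\xi,t))\approx g(P(\xi,t))$ for $\xi\in\partial X$ and
$t\in S_\xi$.
\end{lemma}

\begin{proof}
The case $t=0$ is clear. If $t=(\xi|\eta)$, then \eqref{e-base} and Lemma \ref{l-cone}
show that $p=P(\xi,t)$ is a centroid of $o,\xi,\eta$, with a uniform constant. By Lemma
\ref{l-qi}, both $f(p)$ and $g(p)$ are centroids of $f(o),f(\xi),f(\eta)$, again with a
uniform constant. Now use Lemma \ref{l-cent}.
\end{proof}

\begin{lemma}\label{l-glue}
Let $X_0,X_1\in\QH$, and let $z\mapsto z'$ be a bijection between nonempty sets
$Z_0\subset\bar X_0$ and $Z_1\subset\bar X_1$ that preserves Gromov products. For large
$c$, the metrics of $X_0$ and $X_1$ and the formula
\[
d(x,y)=\inf_{(z,t)\in C(Z_0)}\big[d(x,P(z,t))+c+d(P(z',t),y)\big]
\qquad(x\in X_0,\ y\in X_1)
\]
make $X_0\sqcup X_1$ a space in $\QH$.
\end{lemma}

\begin{proof}
By Lemma \ref{l-cone}, the distances $d(P(z,s),P(w,t))$ and $d(P(z',s),P(w',t))$ differ
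by at most a constant. The triangle inequality holds once $2c$ exceeds that constant.
Concatenating chains shows that the union is quasi-geodesic.

Use the base point of $X_0$. Products within $X_1$ change by a bounded amount. For
$x\in X_0$ and $y\in X_1$, Lemma \ref{l-cone} gives
\begin{align*}
(x|y)&\approx\sup_{(z,t)}\big[\min\{t,(x|z)\}+\min\{t,(z'|y)\}-t\big]\\
&=\sup_{z\in Z_0}\min\{(x|z),(z'|y)\}.
\end{align*}
For $x,v\in X_0$, $y\in X_1$ and $z,w\in Z_0$, we have
\begin{gather*}
\min\{(x|v),(v|z),(z'|y)\}\lesssim\min\{(x|z),(z'|y)\}\lesssim(x|y),\\
\min\{(x|z),(z'|y),(y|w'),(w|v)\}\lesssim\min\{(x|z),(z|w),(w|v)\}\lesssim(x|v).
\end{gather*}
Taking suprema, we get $\min\{(x|v),(v|y)\}\lesssim(x|y)$ and
$\min\{(x|y),(y|v)\}\lesssim(x|v)$. Up to symmetry these are all the mixed cases of
\eqref{e-hyp}.
\end{proof}

\section{Proof of Theorem \ref{thm-1}}

Throughout this section $X\in\QH$. Proposition \ref{p-inj} embeds $\B(\partial X)$ in
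the kernel, and Proposition \ref{p-sur} shows that the embedding is onto. We begin with
the islands.

Let $A$ be an island of $Z$, and let $z\in A$ and $w\in Z$. By definition,
\begin{equation}\label{e-isl}
b(A)\le(z|w)\ \text{ if }w\in A,\qquad (z|w)\le a(A)\ \text{ if }w\notin A.
\end{equation}
Given two distinct islands containing $z$, take a point $w$ that lies in exactly one of
them. Then \eqref{e-isl} shows that their intervals have disjoint interiors.

\begin{lemma}\label{l-isl}
Let $Z=\partial X\ne\emptyset$.
\begin{enumerate}
\item If $t\ge0$ and $r=\dist(t,S_\xi)>\delta$, then some island $A\ni\xi$ has
$I_A\supset[t-r+\delta,\,t+r-\delta]$.
\item The following are equivalent: $\partial X$ is uniformly perfect;
$\dist(t,S_\xi)$ is bounded over $\xi\in\partial X$ and $t\ge0$; the intervals $I_A$
have bounded length.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $A=\{\eta\in\partial X:(\xi|\eta)\ge t\}$. Then $(\xi|\eta)\ge t+r$ for
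$\eta\in A$, so $b(A)\ge t+r-\delta$. For $\eta\in A$ and $\zeta\notin A$,
\[
\min\{(\xi|\eta),(\eta|\zeta)\}\le(\xi|\zeta)+\delta\le t-r+\delta<t+r ,
\]
so $(\eta|\zeta)\le t-r+\delta$. Hence $a(A)\le t-r+\delta$. This also holds if $A=Z$,
because $0\in S_\xi$ gives $r\le t$.

(2) The first two conditions are equivalent by taking logarithms of visual distances. By
(1), the third implies the second. By \eqref{e-isl}, the interior of $I_A$ misses
$S_\xi$ for $\xi\in A$, so the second implies the third.
\end{proof}

Let $h=(h_A)$ be a family as in Definition \ref{d-island}, with constant $K$. For
$z\in Z$, define $h_z$ on $[0,|z|]\cap\mathbb R$ to be $h_A$ on $I_A$ for each island
$A\ni z$, and the identity elsewhere. These intervals have disjoint interiors, so $h_z$
is an increasing $K$-bilipschitz homeomorphism.

\begin{proposition}\label{p-inj}
Let $Z$ be nonempty, with $\partial X\subset Z\subset\bar X$. Then
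$\partial X_Z=\partial X$, and the rule $\Theta(h)(P(z,t))\approx P(z,h_z(t))$ defines
an injective homomorphism $\Theta:\B(Z)\to\QI_\partial(X_Z)$.
\end{proposition}

\begin{proof}
Let $z,w\in Z$ and $m=(z|w)$. By \eqref{e-isl}, an island containing both $z$ and $w$
has its interval in $[0,m]$, and an island containing just one of them has its interval
in $[m,\infty)$. Thus $h_z$ and $h_w$ agree on $[0,m]$, and they fix $m$ if it is
finite. For $u=\min\{s,t,m\}$ we obtain
\[
\min\{h_z(s),h_w(t),m\}=h_z(u)=h_w(u),
\]
and hence
\[
\rho\big((z,h_z(s)),(w,h_w(t))\big)=\big(h_z(s)-h_z(u)\big)+\big(h_w(t)-h_w(u)\big).
\]
Since $\rho((z,s),(w,t))=(s-u)+(t-u)$, the bijection $\hat h(z,t)=(z,h_z(t))$ of $C(Z)$
changes $\rho$ by a factor of at most $K$. The map $h\mapsto\hat h$ respects
composition.

The map $P:C(Z)\to X_Z$ is onto, and it carries $\rho$ to $d$ up to a bounded error. So
there is a quasi-isometry $\Theta(h)$ of $X_Z$ with
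$\Theta(h)\circ P\approx P\circ\hat h$. It is unique up to finite distance, and $\Theta$
is a homomorphism. For $\xi\in\partial X$, both $P(\xi,n)$ and $P(\xi,h_\xi(n))$
converge to $\xi$. Hence $\partial X_Z=\partial X$, and $\Theta(h)$ fixes this boundary.
Finally, $\rho((z,t),\hat h(z,t))=|h_z(t)-t|$. So $\Theta(h)$ has finite displacement
exactly when $h$ is trivial in $\B(Z)$.
\end{proof}

\begin{lemma}\label{l-str}
Let $u:[0,\infty)\to[0,\infty)$ be a $K$-quasi-isometric embedding. Let
$I\subset[0,\infty)$ be a closed interval whose finite endpoints are moved by at most
$K$. Then there is an increasing $2K$-bilipschitz homeomorphism $h:I\to I$ such that
$\sup_I|h-u|$ is bounded in terms of $K$ alone.
\end{lemma}

\begin{proof}
Suppose that $s<t$ and $u(t)<u(s)$. The sequence $u(t),u(t+1),\dots$ tends to infinity
with steps at most $2K$. So $|u(r)-u(s)|\le2K$ for some $r\ge t$, and $t-s\le3K^2$. With
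$L=6K^2$, it follows that
\[
(t-s)/K-K\le u(t)-u(s)\le K(t-s)+K\qquad\text{whenever }t-s\ge L .
\]
If $I$ is shorter than $L$, take $h=\id$. Otherwise divide $I$ into intervals with
lengths in $[L,2L]$. Let $h$ fix the finite endpoints of $I$, agree with $u$ at the
other division points, and be affine in between. On a piece of length $\ell$, the
increment of $h$ lies between $\ell/K-3K\ge\ell/(2K)$ and $K\ell+3K\le2K\ell$. In both
cases every point of $I$ is within $2L$ of a point where $|h-u|\le K$.
\end{proof}

When $X$ has a pole, $X_{\partial X}$ is roughly full, and we identify its
quasi-isometry group with that of $X$.

\begin{proposition}\label{p-sur}
If $X$ has a pole, then $\Theta:\B(\partial X)\to\QI_\partial(X)$ is onto.
\end{proposition}

\begin{proof}
Let $\partial f=\id$, and put $u_\xi(t)=|f(P(\xi,t))|$. Since
$(o|\xi)_{P(\xi,t)}\approx0$, Lemma \ref{l-qi} gives $(o|\xi)_{f(P(\xi,t))}\approx0$. By
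\eqref{e-pole},
\begin{equation}\label{e-rad}
f(P(\xi,t))\approx P(\xi,u_\xi(t)).
\end{equation}
So the maps $u_\xi$ are quasi-isometric embeddings, with a constant independent of
$\xi$.

Let $E_\xi$ be the set of $t\ge0$ that are interior to no $I_A$ with $\xi\in A$. It
contains the finite endpoints of all these intervals. By Lemma \ref{l-isl}(1), its points
are within $\delta$ of $S_\xi$. Lemma \ref{l-agree}, with $g=\id$, therefore gives
\begin{equation}\label{e-fix}
u_\xi(t)\approx t\qquad(t\in E_\xi).
\end{equation}
In each island $A$ choose a point $\xi_A$. By \eqref{e-fix}, Lemma \ref{l-str} applies
to $u_{\xi_A}$ and $I_A$ with a uniform constant. It yields a uniformly bilipschitz
family $h=(h_A)$ with $h_A\approx u_{\xi_A}$ on $I_A$.

We claim that $u_\xi(t)\approx h_\xi(t)$ for all $\xi$ and $t$. For $t\in E_\xi$ this is
\eqref{e-fix}. Otherwise $t\in I_A$ for some $A\ni\xi$. Then
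$t\le b(A)\le(\xi|\xi_A)$, so $P(\xi,t)\approx P(\xi_A,t)$. Hence
$u_\xi(t)\approx u_{\xi_A}(t)\approx h_A(t)=h_\xi(t)$. By the claim and \eqref{e-rad},
$f$ represents $\Theta(h)$.
\end{proof}

\textbf{Proof of Theorem \ref{thm-1}.}
Propositions \ref{p-inj} and \ref{p-sur} give the isomorphism. An increasing
homeomorphism $h$ satisfies $|h^n(t)-t|\ge|h(t)-t|$ for $n\ge1$, so $\B(\partial X)$ is
torsion-free.

If $\partial X$ is uniformly perfect, then the $I_A$ have bounded length by Lemma
\ref{l-isl}, and $\B(\partial X)$ is trivial. Thus (2) implies (1), which clearly
implies (3). If $\partial X$ is not uniformly perfect, choose compact intervals $J_n$,
pairwise disjoint in $\bigsqcup_A I_A$, whose lengths tend to infinity. Given an
increasing bilipschitz homeomorphism $\phi$ of $[0,1]$, transport it affinely to every
$J_n$ and extend by the identity. This defines a homomorphism into $\B(\partial X)$. It
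is injective, since the displacement on $J_n$ is the length of $J_n$ times
$\max|\phi-\id|$. So (3) implies (2).
\qed

\section{Boundary rigid spaces without a pole}

The quasi-isometries of Section 3 slide points along long segments. We prevent this by
attaching teeth of all sizes. A quasi-isometry has to match the large teeth bijectively
and in order, and so it cannot slide them. The teeth are made rigid in the same way.

Fix positive integers $n_1<n_2<\cdots$ such that $n_k$ divides $n_{k+1}$ and
$n_{k+1}/n_k\to\infty$; for example, $n_k=k!$. Put $n_\infty=\infty$. A positive integer
has \emph{type} $j\ge1$ if it is divisible by $n_{j+1}$ but not by $n_{j+2}$. Let
$\kappa_0=1$, and let $\kappa_\alpha=\aleph_\alpha$ for ordinals $\alpha\ge1$. Only
$\alpha=0$ is needed for proper spaces.

\begin{defn}
For $1\le k\le\infty$ and an ordinal $\alpha$, define the rooted tree $T(k,\alpha)$ by
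recursion on $k$. Start with the \emph{spine} $[0,n_k]\cap\mathbb R$, rooted at $o=0$.
At each integer in $(0,n_k)$ of type $j$, attach by its root one copy of $T(j,\beta)$
for every ordinal $\beta<\kappa_\alpha$. Here $j\le k-2$. The copies of $T(j,\beta)$
that occur at any stage are the \emph{teeth of type $j$}, and their roots are the
\emph{branch points of type $j$}.
\end{defn}

The tree $T(k,0)$ has degrees at most three, and it is finite for $k<\infty$. A branch
point on the spine of a copy of $T(j,\beta)$ has valence $\kappa_\beta+2$, which
determines $\beta$. A \emph{branch} at $v$ is a component of the complement of $v$, and
its \emph{depth} is the supremum of the distances from its points to $v$. We write
$v\le w$ if $v\in[o,w]$, and $v\wedge w$ for the last common point of $[o,v]$ and
$[o,w]$. Let $V_j$ consist of $o$ and all branch points of type at least $j$. We record
three properties.

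\smallskip
(T1) \emph{$T(k,\alpha)$ lies within $n_k$ of its root. At a branch point of type $j$
the teeth have depth $n_j$, and the spine continues for at least $n_{j+1}$ in both
directions.} This follows by induction, since a tooth of type $j$ is attached at a
position between $n_{j+1}$ and $n_k-n_{j+1}$.

\smallskip
(T2) \emph{$V_j$ is closed under $\wedge$, and all distances in $V_j$ are multiples of
$n_{j+1}$.} Indeed, a tooth that meets $V_j$ away from its root has type at least $j+2$.
So for $v\in V_j$ the path $[o,v]$ enters teeth only at points of $V_j$, and it runs
along each spine for a multiple of $n_{j+1}$. Where two such paths separate, one of them
enters a tooth.

\smallskip
(T3) \emph{$V_j$ is $2n_{j+1}$-roughly full.} Given $x$, take the last spine along
$[o,x]$ whose root is in $V_j$. Then $x$ lies on this spine or in a tooth of type less
than $j$ attached to it. Every point of this spine is within $n_{j+1}$ of $V_j$.

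\smallskip
Call a point $x$ of a metric space a \emph{$(K,m)$-fork} if some $K$-quasi-isometric
embedding of the tripod with three legs of length $m$ sends the center to $x$. Let
$c(K)\ge K$ be a constant as in Lemma \ref{l-qi} for $K$-quasi-isometric embeddings
between trees.

\begin{lemma}\label{l-fork}
Let $c=c(K)$, $j\ge2$ and $m/K-K>n_{j-1}+c$. Then every $(K,m)$-fork $x$ of
$T(k,\alpha)$ is within $c$ of a branch point of type at least $j$.
\end{lemma}

\begin{proof}
Let $z_1,z_2,z_3$ be the images of the three leaves, and let $v$ be their median. Then
$d(x,v)=\max_{a\ne b}(z_a|z_b)_x\le c$, so $d(v,z_a)>n_{j-1}$ for each $a$. Thus $v$ has
three branches of depth greater than $n_{j-1}$. One of them is a tooth, and (T1)
applies.
\end{proof}

\begin{lemma}\label{l-tree}
For every $K$ there are $k_0$ and $D$ with the following property. Let
$k_0\le k\le\infty$, and let $f:T(k,\alpha)\to T(k,\alpha')$ be a $K$-quasi-isometry
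that sends the root within $K$ of the root. Then $\alpha=\alpha'$, and the displacement
of $f$ is at most $D$.
\end{lemma}

\begin{proof}
After increasing $K$, we may assume that $f$ has a quasi-inverse $g$ with the same
properties, and that $fg$ and $gf$ have displacement at most $K$. Put $c=c(K)$. Fix
$j\ge2$ with
\[
n_j/K-K>n_{j-1}+3c\qquad\text{and}\qquad n_{j+1}>4Kc,
\]
and let $k_0=j+2$. Write $V$ and $V'$ for the sets $V_j$ of the two trees.

\smallskip
\emph{Step 1: $f$ induces an order isomorphism $\sigma:V\to V'$.}
A branch point $v\in V$ is the center of a tripod with legs of length $n_j$. By Lemma
\ref{l-fork}, $f(v)$ is within $c$ of a branch point $\sigma(v)\in V'$. Put
$\sigma(o)=o$, and define $\tau:V'\to V$ from $g$ in the same way. Then
$d(\tau\sigma v,v)\le c+(Kc+K)+K<n_{j+1}$, so $\tau\sigma=\id$ by (T2). Likewise
$\sigma\tau=\id$. If $v\le w$ in $V$, then $(o|w)_v=0$, and so
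\[
d(\sigma v,\sigma v\wedge\sigma w)=(o|\sigma w)_{\sigma v}\le(fo|fw)_{fv}+3c\le4c .
\]
By (T2) this distance is zero, that is, $\sigma v\le\sigma w$. The same holds for
$\tau$.

\smallskip
\emph{Step 2: $\sigma$ preserves valence.}
Let $z,z'$ lie in different branches at a branch point $v\in V$, at distance $n_j$ from
$v$. Then $(fz|fz')_{\sigma v}\le2c$, and both $fz$ and $fz'$ are farther than
$n_{j-1}+2c$ from $\sigma v$. Suppose that they lie in the same branch at $\sigma v$.
Then the median $u$ of $\sigma v,fz,fz'$ satisfies $0<d(u,\sigma v)\le2c$. The branches
at $u$ that contain $fz$ and $fz'$ have depth greater than $n_{j-1}$. So does the branch
that contains $\sigma v$, because it includes a whole branch at $\sigma v$. Hence
$u\in V'$, contrary to (T2). The branches at $v$ therefore inject into the branches at
$\sigma v$. By symmetry the two valences are equal.

The root has exactly one immediate successor in $V$, namely the point $n_{j+1}$ of the
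main spine, and the same is true in $V'$. Comparing their valences gives
$\alpha=\alpha'$.

\smallskip
\emph{Step 3: $\sigma=\id$.}
The root and its successor are fixed. Suppose that $\sigma$ fixes a branch point
$v\in V$ of type $i$. We show that it fixes the immediate successors of $v$. If $i<j+2$,
there is at most one. If $i\ge j+2$, there is one successor $v'$ on the spine through
$v$, and one successor $v_\beta$ in each tooth $T(i,\beta)$ at $v$. Put
$q=n_i/n_{j+1}\ge2$. By (T1) and (T2), an increasing chain in $V$ that starts at
$v_\beta$ has at most $q$ elements. Along the spine there is a chain that starts at $v'$
and has at least $n_{i+1}/n_{j+1}-1\ge2q-1>q$ elements. So $\sigma$ fixes $v'$. The
points $v_\beta$ have distinct valences, so they are fixed too. By induction
$\sigma=\id$.

Thus $f$ moves the points of $V$ by at most $c$, and (T3) finishes the proof.
\end{proof}

Now let $X$ be an unbounded geodesic space, not necessarily hyperbolic. Let $\widehat X$
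be obtained by attaching a family of trees $T(k,\alpha)$, $k<\infty$, by their roots to
points of $X$. Consider the following condition.
\begin{itemize}
\item[$(*)$] There is $K_0$ such that for every $m$ the following set $X^{(m)}$ is
roughly full in $X$: the set of $x\in X$ such that all points of $X$ within $m$ of $x$
are $(K_0,m)$-forks of $\widehat X$.
\end{itemize}

\begin{proposition}\label{p-dec}
Assume $(*)$, and let $f$ be a self quasi-isometry of $\widehat X$. There are $k_1$ and
$D$ with the following property. For every attached copy $T$ of $T(k,\alpha)$ with
$k\ge k_1$, there is an attached copy $T'$ of the same tree such that $f|_T$ is within
$D$ of the canonical isometry $T\to T'$.
\end{proposition}

\begin{proof}
Let $g$ be a quasi-inverse of $f$. Choose $K$ so that both are $K$-quasi-isometries and
$fg$, $gf$ have displacement at most $K$. Put $\lambda(y)=d(y,X)$.

We first show that $\lambda\circ f$ is bounded on $X$. Choose $K_1$ so that $f$ composed
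with a $K_0$-quasi-isometric embedding is a $K_1$-quasi-isometric embedding, and put
$c=c(K_1)$. Choose $R$, then $j\ge2$, then $m\ge R$, so that
\[
R/K-K>2c,\qquad n_{j+1}>KR+K+2c,\qquad m/K_1-K_1>n_{j-1}+c .
\]
Let $x\in X^{(m)}$, and take $x'\in X$ with $d(x,x')=R$. Both points are
$(K_0,m)$-forks. Suppose that $\lambda(fx)>KR+K+K_1m+K_1$. Then $f$ maps both tripods
into a single attached tree. By Lemma \ref{l-fork}, $fx$ and $fx'$ are within $c$ of two
points of its set $V_j$. The distance between these two points lies strictly between $0$
and $n_{j+1}$, contrary to (T2). So $\lambda\circ f$ is bounded on $X^{(m)}$, and hence
on $X$.

The same holds for $g$. After increasing $K$, we may therefore assume that
\[
\lambda(y)/K-K\le\lambda(fy)\le K\lambda(y)+K\qquad(y\in\widehat X),
\]
and likewise for $g$. Put $\Lambda=4K^2$. For an attached copy $T$ of $T(k,\alpha)$ with
$k$ large, let $T^+=\{y\in T:\lambda(y)\ge2\Lambda\}$. A tooth on the main spine has
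depth less than the height of its root. So any two points of $T^+$ are joined by a path
on which $\lambda\ge\Lambda$. Along this path $\lambda\circ f\ge3K$, and steps of length
at most $1$ are mapped to steps of length at most $2K$. Hence $f(T^+)$ lies in a single
attached tree $T'$, say a copy of $T(k',\alpha')$.

Let $e$ be the far end of the spine of $T$. For large $k$ we have
$n_{k'}\ge\lambda(fe)\ge n_k/K-K>n_{k-1}$, so $k'\ge k$. The set $g(T'^+)$ also lies in
a single tree. That tree is $T$, because $fe\in T'^+$ and $d(gfe,e)\le K$. By symmetry,
$k=k'$.

Let $y_0$ be the point of the spine of $T$ at height $2\Lambda$. Then $T\setminus T^+$
is within $4\Lambda$ of $y_0$, and $f(y_0)$ is within $2K\Lambda+K$ of the root of $T'$.
Define $f_T:T\to T'$ to equal $f$ on $T^+$ and to send the rest of $T$ to the root. Then
$f_T$ is at uniformly bounded distance from $f|_T$. The same construction for $g$ gives
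a quasi-inverse. So $f_T$ is a root-preserving quasi-isometry with a constant
independent of $T$, and Lemma \ref{l-tree} applies.
\end{proof}

\begin{defn}\label{d-dec}
A \emph{decoration} of an unbounded geodesic space $X$ consists of a maximal
$1$-separated set $N\subset X$ and one tree $T(k_x,\alpha_x)$, $k_x<\infty$, attached at
each $x\in N$. We require that the pairs $(k_x,\alpha_x)$ be distinct, and that $k_x$ be
bounded on a subset of $N$ if and only if that subset is bounded.
\end{defn}

Decorations always exist: take $k_x=\lfloor|x|\rfloor+1$ and distinct ordinals
$\alpha_x$. If $X$ is proper, we instead list $N=\{x_1,x_2,\dots\}$ and attach $T(k,0)$
at $x_k$. If $X$ is a graph, we let $N$ be its vertex set. These choices preserve
properness and bounded degree.

Every $x\in X$ has three distinct points of $N$ within distance $7$. To find them, take
a geodesic of length $6$ from $x$ and choose points of $N$ at distance less than $1$ from
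its ends and its midpoint. Using the spines at these three points as legs, we obtain:
\begin{equation}\label{e-fork}
\text{if $n_{k_y}\ge m$ for all $y\in N$ with $d(x,y)\le7$, then $x$ is a $(14,m)$-fork.}
\end{equation}
So for a decoration the complement of $X^{(m)}$ in $X$ is bounded, and $(*)$ holds.

\medskip
\textbf{Proof of Theorem \ref{thm-2}.}
(1) If $X$ is bounded, take $\widehat X=X$. Otherwise let $\widehat X$ be given by a
decoration. Attaching trees at points keeps a space geodesic and keeps its triangles
thin, so $\widehat X$ is hyperbolic.

Let $\pi:\widehat X\to X$ collapse each tree to its root. A sequence $(y_i)$ that
converges to a point of $\partial\widehat X$ has only finitely many terms in each tree.
If $y_i$ and $y_l$ are not in the same tree, then $(y_i|y_l)\le|\pi y_i|$. Therefore
$(y_i|\pi y_i)=|\pi y_i|\to\infty$, and $(\pi y_i)$ has the same limit. Thus
$\partial\widehat X=\partial X$.

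Let $f$ be a self quasi-isometry of $\widehat X$. No pair $(k,\alpha)$ is used twice, so
$T'=T$ in Proposition \ref{p-dec}. Hence $f$ has finite displacement on the union of the
trees with $k\ge k_1$. This union is roughly full in $\widehat X$, so
$\QI(\widehat X)=1$.

(2) Choose the sequence so that $\theta(n_{j+1})\ge n_j$ for all $j$, and let
$T=T(\infty,0)$. Its teeth are finite, so it has one end. Every self quasi-isometry
satisfies the hypothesis of Lemma \ref{l-tree} for some $K$, so $\QI(T)=1$. A point $x$
in a tooth of type $j$ on the main spine has $|x|\ge n_{j+1}$, and it is within
$n_j\le\theta(|x|)$ of that spine.
\qed

\section{Prescribing the kernel}

We first realize a given group as the quasi-isometry group of a graph. We then make the
graph hyperbolic, and finally join it to the given space.

\begin{lemma}\label{l-group}
For every group $G$ there is an unbounded connected graph $Y$ with $\QI(Y)\cong G$. If
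$G$ is countable, then $Y$ can be taken locally finite.
\end{lemma}

\begin{proof}
Write $G$ as an increasing union of subsets $\Sigma_n$, finite if $G$ is countable. Let
$\Gamma$ be a ray with vertices $b_1,b_2,\dots$, with one oriented cycle of length $n+2$
attached at $b_n$ for each $s\in\Sigma_n$. Sending this cycle to $s$ defines a surjection
$\pi_1(\Gamma)\to G$. Let $\widetilde\Gamma\to\Gamma$ be the corresponding cover, with
deck group $G$.

Let $\Gamma_n$ be the ray from $b_n$ onwards, together with its cycles. Its preimage
$\widetilde\Gamma_n$ is connected, because $\bigcup_{i\ge n}\Sigma_i=G$. It is roughly
full in $\widetilde\Gamma$, because $\Gamma\setminus\Gamma_n$ is bounded. A closed path
of length at most $n$ based in $\Gamma_{2n}$ stays in $\Gamma_n$, and so it is
null-homotopic. Hence distinct points of a fiber over $\Gamma_{2n}$ are more than $n$
apart.

Decorate $\Gamma$. Let $Y$ be obtained from $\widetilde\Gamma$ by attaching at each
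vertex a copy of the tree at its image. If $G$ is countable, then $Y$ is locally finite.
The group $G$ acts on $Y$ by isometries, and every nontrivial element has infinite
displacement. So $G$ embeds in $\QI(Y)$. The argument for \eqref{e-fork} shows that
$\widetilde\Gamma^{(m)}\supset\widetilde\Gamma_n$ for large $n$, so $(*)$ holds.

Let $f$ be a $K$-quasi-isometry of $Y$, and apply Proposition \ref{p-dec}. For large $n$
and every vertex $y$ of $\widetilde\Gamma_n$, there is a vertex $\sigma(y)$ in the fiber
of $y$ such that, on the tree at $y$, the map $f$ is within $D$ of the canonical isometry
onto the tree at $\sigma(y)$. Increase $n$ so that distinct points of a fiber over
$\Gamma_n$ are more than $2K+2D+1$ apart.

Let $yy'$ be an edge of $\widetilde\Gamma_n$. Lift its image to an edge that starts at
$\sigma(y)$, and let $y''$ be the other end. Since $d(\sigma y,\sigma y')\le2K+2D$, the
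points $y''$ and $\sigma(y')$ are within $2K+2D+1$ of each other. They lie in one fiber,
so they coincide. As $\widetilde\Gamma_n$ is connected, $\sigma$ is the restriction of a
single deck transformation $\gamma$. The trees over $\Gamma_n$ form a roughly full subset
of $Y$, so $f$ is at finite distance from $\gamma$.
\end{proof}

Let $Y$ be an unbounded connected graph. The \emph{combinatorial horoball} $\HH=\HH(Y)$
has a vertex $(y,t)$ for each vertex $y$ of $Y$ and each \emph{level} $t=0,1,2,\dots$.
Its edges join $(y,t)$ to $(y,t+1)$, and $(x,t)$ to $(y,t)$ when $0<d_Y(x,y)\le2^t$. It
is Gromov hyperbolic \cite[Theorem 3.8]{GM}, and it is locally finite if $Y$ is. With
$\mu(x,y)=\log_2\max\{1,d_Y(x,y)\}$, we have
\begin{equation}\label{e-horo}
d\big((x,s),(y,t)\big)\approx2\max\{s,t,\mu(x,y)\}-s-t .
\end{equation}
For the upper bound, go up, across one edge, and down. For the lower bound, a path with
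top level $M$ has at least $2M-s-t$ vertical edges. If $M<\mu$, it also has at least
$2^{\mu-M}\ge2(\mu-M)-1$ horizontal edges.

The fact that quasi-isometries extend to horoballs, which is part of the next lemma, is
\cite[Lemma 6.2]{Gf}.

\begin{lemma}\label{l-horo}
The boundary of $\HH$ is a single point $\infty$, and $\varphi\mapsto\varphi\times\id$
induces an isomorphism $\QI(Y)\to\QI(\HH)$.
\end{lemma}

\begin{proof}
Let $p=(y_0,0)$ be any vertex of level zero. For $v=(x,s)$ put
$\nu(v)=\max\{s,\mu(y_0,x)\}$. If $w=(y,t)$, then \eqref{e-horo} gives
$d(p,v)\approx2\nu(v)-s$ and $d(v,w)\lesssim2\max\{\nu(v),\nu(w)\}-s-t$. Hence
\begin{equation}\label{e-bottom}
(v|w)_p\gtrsim\min\{\nu(v),\nu(w)\}\gtrsim\tfrac12\min\{d(p,v),d(p,w)\}.
\end{equation}
So $\partial\HH$ is one point.

A quasi-isometry $\varphi$ of $Y$ changes $\mu$ by a bounded amount. By \eqref{e-horo},
$\varphi\times\id$ is a quasi-isometry that changes distances by a bounded amount, and it
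has finite displacement if and only if $\varphi$ does. This gives an injective
homomorphism.

Let $f$ be a self quasi-isometry of $\HH$ with quasi-inverse $g$, both taking vertices to
vertices. Suppose that $p$ has level zero and $f(p)=(y,t)$. This point is the midpoint of
a geodesic from $(y,0)$ to $(y,2t)$. By Lemma \ref{l-qi}, the images of the two ends
under $g$ have bounded product at $p$. Their distances from $p$ grow linearly with $t$,
so \eqref{e-bottom} bounds $t$. Thus $f(x,0)\approx(\varphi(x),0)$ and
$g(x,0)\approx(\psi(x),0)$ for some maps $\varphi$ and $\psi$. By \eqref{e-horo}, these
maps send adjacent vertices of $Y$ to vertices at bounded distance, and $\varphi\psi$ and
$\psi\varphi$ have finite displacement. So they are quasi-isometries of $Y$.

After composing $f$ with $\psi\times\id$, we may assume that $f$ has finite displacement
on level zero. Given $(y,t)$, choose $y'$ with $d_Y(y,y')=2^t$. By \eqref{e-horo},
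$(y,t)$ is a centroid of $(y,0),(y',0),\infty$, with a uniform constant. By Lemma
\ref{l-qi}, so is $f(y,t)$. By Lemma \ref{l-cent}, $f$ has finite displacement.
\end{proof}

\textbf{Proof of Theorem \ref{thm-3}.}
Take $Y$ from Lemma \ref{l-group}, and let $\HH=\HH(Y)$. Fix a vertex $y_0$ of $Y$ and a
point $\xi\in\partial X$. For each integer $n\ge0$, join $P(\xi,n)\in X$ to
$(y_0,n)\in\HH$ by a segment of length $c$, with $c$ large. Call the resulting length
space $W$. Both $X$ and $\HH$ embed isometrically in $W$, and
\begin{equation}\label{e-cross}
d(x,v)=\min_n\big[d(x,P(\xi,n))+c+d((y_0,n),v)\big]\qquad(x\in X,\ v\in\HH).
\end{equation}
The minimum is attained, so $W$ is geodesic. It is hyperbolic by Lemma \ref{l-glue},
applied with $Z_0=\{\xi\}$ and $Z_1=\{\infty\}$. The points $\xi$ and $\infty$ are
identified, so $\partial W=\partial X$.

Attach the trees of a decoration of $X$. This turns $X$ into $\widehat X$, and $W$ into a
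geodesic hyperbolic space $X'$. As in the proof of Theorem \ref{thm-2},
$\partial X'=\partial W=\partial X$. If $X$ is proper and $G$ is countable, then $X'$ is
proper.

We check $(*)$ for $W\subset X'$. A vertex $(y,t)$ with $t\ge m$ is a fork with legs of
length $m$ and a uniform constant. Indeed, by \eqref{e-horo} one can use the legs
$(y,t+s)$, $(y,t-s)$ and $(y',t-s)$, where $d_Y(y,y')=2^t$. Combined with
\eqref{e-fork}, this gives a constant $K_0$ such that, for each $m$, the points of $W$
that are not $(K_0,m)$-forks lie in the union of a bounded set and the levels at most
$m+1$ of $\HH$. By \eqref{e-cross}, $W^{(m)}$ then contains all of $X$ outside a bounded
set, and all sufficiently high levels of $\HH$. So it is roughly full in $W$.

Let $f$ be a self quasi-isometry of $X'$, with quasi-inverse $g$. By Proposition
\ref{p-dec}, both have finite displacement on $\widehat X$. In particular
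$\partial f=\id$. If $v\in\HH$ and $f(v)\in\widehat X$, then
$f(v)\approx gf(v)\approx v$. So $f(\HH)$ lies in a bounded neighborhood of $\HH$, and so
does $g(\HH)$. Restriction therefore defines a homomorphism $\QI(X')\to\QI(\HH)$, and it
is injective.

Each map $\varphi\times\id$ changes distances in $\HH$ by a bounded amount, and it moves
the points $(y_0,n)$ by a bounded amount. By \eqref{e-cross}, its extension by the
identity on $\widehat X$ defines a quasi-isometry of $X'$. By Lemma \ref{l-horo} the
homomorphism is onto, and $\QI(X')\cong\QI(\HH)\cong\QI(Y)\cong G$.
\qed

\section{Proof of Theorem \ref{thm-4}}

In view of Theorem \ref{thm-1}, the main point is that each of the two stronger forms of
rigidity forces a pole.

\begin{proposition}\label{p-nopole}
If $X\in\QH$ is unbounded and has no pole, then conditions {\rm(2)} and {\rm(3)} of
Theorem \ref{thm-4} both fail.
\end{proposition}

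\begin{proof}
Let $Z_0=\partial X\cup\{o\}$ and $p(x)=\sup_{z\in Z_0}(x|z)$. By hypothesis,
$|x|-p(x)$ is unbounded on $X$.

Glue two copies of $X$ along $Z_0$ as in Lemma \ref{l-glue}. The two inclusions of $X$
are isometric embeddings, and the two images of a point $x$ are at distance
$c+2\,d(x,X_{Z_0})$. This equals $c$ at the points $P(\xi,t)$, so the inclusions agree on
$\partial X$. By \eqref{e-pole}, it is unbounded on $X$. Hence (2) fails.

For (3), choose $x_n\in X$ with $|x_n|-p(x_n)\to\infty$. After passing to a subsequence,
we may assume that $|x_{n+1}|\ge2|x_n|$, and that $a_n=\lim_m(x_n|x_m)$ exists for every
$n$. We claim that $|x_n|-a_n\to\infty$. This is clear if $(a_n)$ is bounded. Otherwise,
since
\[
\liminf_{l,m\to\infty}(x_l|x_m)\ge a_n-\delta\qquad\text{for every }n,
\]
the sequence $(x_m)$ converges to some $\xi\in\partial X$. Then
$a_n\le(x_n|\xi)+\delta\le p(x_n)+\delta$, and the claim follows.

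Pass to a further subsequence so that $(x_n|x_m)\le a_n+1$ whenever $m>n$. Let
$Z=\partial X\cup\{x_1,x_2,\dots\}$. The subset $A_n=\{x_n\}$ of $Z$ satisfies
\[
a(A_n)\le\max\{p(x_n),\,a_n+1,\,|x_n|/2\},\qquad b(A_n)=|x_n| .
\]
So $A_n$ is an island for large $n$, and the lengths of the intervals $I_{A_n}$ tend to
infinity. As in the proof of Theorem \ref{thm-1}, $\B(Z)$ is nontrivial. By Proposition
\ref{p-inj}, the quasi-geodesic subspace $X_Z$ has boundary $\partial X$ and is not
boundary rigid.
\end{proof}

\textbf{Proof of Theorem \ref{thm-4}.}
Assume (1). By \eqref{e-pole} and Lemma \ref{l-isl}(2), the points $P(\xi,t)$ with
$t\in S_\xi$ form a roughly full subset of $X$. So Lemma \ref{l-agree} gives (2). In a
quasi-geodesic subspace $W$ with $\partial W=\partial X$, the Gromov products agree with
those of $X$ up to a bounded error. Hence $W$ has a pole and a uniformly perfect
boundary, and Theorem \ref{thm-1} gives (3).

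Conversely, assume (2) or (3). Either condition makes $X$ boundary rigid, and Proposition
\ref{p-nopole} shows that $X$ has a pole. By Theorem \ref{thm-1}, $\partial X$ is
uniformly perfect.
\qed

\end{document}
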